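\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Uniform Berry-Esseen bounds for multilinear forms]{Berry-Esseen bounds for multilinear forms,\\ uniformly in the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the law of a multilinear polynomial of degree $q$ in independent random variables is stable, in the Kolmogorov distance, under a simultaneous perturbation of all its inputs. If each input law is changed by $\varepsilon$ in a suitable one-dimensional sense, then the law of the polynomial changes by at most $Cq^3\sqrt\varepsilon$. No condition on the coefficients, the influences or the number of variables is needed, and the exponent $1/2$ is optimal. If the inputs are symmetric random walks with $m$ steps and finite fourth moment, the distance to the corresponding Gaussian chaos is $O(q/\sqrt m)$, which is optimal in both parameters. Applications concern discrete multiple integrals, a uniform continuity theorem, the bootstrap and inputs without moments.
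\end{abstract}

\maketitle

\section{Introduction}

The invariance principle of Rotar' \cite{Rot} and of Mossel, O'Donnell and Oleszkiewicz \cite{MOO} is the non-linear counterpart of the central limit theorem. It deals with multilinear polynomials
\begin{equation}\label{eq:f}
f(x)=\sum_{J\subseteq\{1,\ldots,n\},\ |J|\leq q}c_J\prod_{j\in J}x_j\,,\qquad x\in\R^n\,.
\end{equation}
Let $\bY$ have independent centred coordinates with variance one and third absolute moments at most $\beta$, and let $\bN$ be a standard Gaussian vector. If $f(\bN)$ has variance one and all influences $\sum_{J\ni j}c_J^2$ are at most $\tau$, then Theorem 2.1 in \cite{MOO} gives
\begin{equation}\label{eq:MOO}
d_K(f(\bY),f(\bN)):=\sup_{t\in\R}\big|P(f(\bY)\leq t)-P(f(\bN)\leq t)\big|\leq C\,q\,\beta^{1/3}\tau^{1/(8q)}\,.
\end{equation}
For smooth test functions the exponent of $\tau$ does not depend on $q$, see also \cite{NPR}. The loss in \eqref{eq:MOO} arises when an indicator is smoothed, because $f(\bN)$ may put mass of order $h^{1/q}$ on an interval of length $h$. Huang, Austern and Orbanz \cite{HAO} have shown that, for polynomials of independent random vectors, a loss of this kind cannot be avoided in general.

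\medskip

The situation is better if the limit is a Gaussian random variable. Krokowski, Reichenbachs and Th\"ale \cite{KRT} obtained Berry-Esseen bounds for functionals of Rademacher sequences whose order, in their applications, is that of the smooth distances. They also found that the Kolmogorov distance involves small ball probabilities at the scale of the discrete gradient. Their argument uses the solution of the Stein equation for the normal law. It therefore applies to those elements of a Rademacher chaos whose kernels have small contractions.

\medskip

In this paper we ask for Berry-Esseen bounds which hold for \emph{every} kernel. For random vectors $\bY=(Y_1,\ldots,Y_n)$ and $\bZ=(Z_1,\ldots,Z_n)$, each with independent coordinates, put
$$\Delta_q(\bY,\bZ):=\sup_f\,d_K(f(\bY),f(\bZ))\,,$$
the supremum being taken over all polynomials \eqref{eq:f}. The laws to be compared may now have unbounded densities, atoms or singular parts, so that no anti-concentration estimate at a fixed scale is available. Exchanging one coordinate at a time gives $\Delta_q\leq\sum_jd_K(Y_j,Z_j)$, which is useless for large $n$. We show that the dependence on $n$ can be removed altogether. Our results are
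\begin{itemize}
\item[(i)] the bound $\Delta_q(\bY,\bZ)\leq Cq^3\sqrt\varepsilon$ for arbitrary input laws, where $\varepsilon$ is the \emph{maximum} over $j$ of a one-dimensional discrepancy between $Y_j$ and $Z_j$ (Theorem \ref{thm:general}). Neither moments nor smoothness are assumed. For standardized inputs with bounded third moments one can take for $\varepsilon$ a weighted Kolmogorov distance. The exponent $1/2$ cannot be improved for any $q$.
\item[(ii)] the bound $\Delta_q(\bZ,\bN)\leq Cq\sqrt\varepsilon$ if each $Z_j$ is a standardized sum of independent symmetric random variables whose fourth moments add up to at most $\varepsilon$ (Theorem \ref{thm:gauss}). For simple random walks with $m$ steps, the worst error over all kernels is of exact order $\min\{1,q/\sqrt m\}$ (Corollary \ref{cor:chaos}). In the same situation \eqref{eq:MOO} yields $q\,m^{-1/(8q)}$.
\item[(iii)] a continuity theorem. Standardized input laws converge in the Kolmogorov distance if and only if the laws of all multilinear polynomials of a fixed degree do so, uniformly in the kernel and the number of variables (Corollary \ref{cor:polya}).
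\end{itemize}

Let us describe the closest earlier results. For sums of $m$ random vectors with independent coordinates, Zhilova \cite[Theorem 3.5]{Zhi} has proved a dimension-free bound of order $m^{-1/2}$ over ellipsoids, that is, for positive definite quadratic polynomials. For higher degrees, dimension-free bounds are known from the theory of pseudorandomness. Kane \cite{KanPRG,KanStr} obtained rates up to $m^{-1/2+c}$ for fixed $q$, and polynomial dependence on $q$ was reached in \cite{KelMek,OST}, see also \cite{Near}. In these works the number of moments which have to match those of the Gaussian law grows with $q$. In (ii) only three moments match. Our statements are specific to multilinear polynomials: for simple random walks and $n/m^2\to\infty$, the polynomial $\sum_jx_j^4$ tells $\bZ$ from $\bN$ with probability tending to one. The possible limit laws of polynomials in i.i.d.\ variables are described in \cite{HMP}. We are not aware of an earlier bound of the type (i).

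The proofs do not smooth the indicator at a fixed scale. Instead, the value of $f$ is divided by the size of its own local fluctuations, an idea which goes back to Kane \cite{KanPRG,KanGL}. We observe that, by multilinearity, the resulting test function depends on each single variable $x$ only through $(x-z)/|x-z|$ for some complex number $z$. Moreover, the errors made in the individual coordinates add up to a relative small ball functional. For (i) we bound this functional by means of the recent solution of the Gotsman-Linial problem \cite{GL}. For (ii) we use a Gaussian small ball inequality which appears in \cite{Near}, together with a Stein identity for the Stieltjes transform.

Section \ref{sec:prelim} collects the preliminaries. The general bound is proved in Section \ref{sec:general} and the Gaussian one in Section \ref{sec:gauss}. Applications and lower bounds are given in Section \ref{sec:appl}.

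\section{Preliminaries}\label{sec:prelim}

\subsection{Notation.}
The letters $c,C$ denote positive absolute constants which may change from line to line, and $a\asymp b$ means that $cb\leq a\leq Cb$. By $N$ we denote a standard Gaussian random variable and by $Y'$ an independent copy of $Y$. We use the conventions $0/0=0$ and $\sgn 0=0$. For $z\in\mathbb{C}$ we write
$$s(z):=z/|z|\qquad\text{and}\qquad\langle z\rangle:=(1+|z|^2)^{1/2}\,.$$
If $t$ is not an atom of $F$, then $2P(F\leq t)=1-\E[\sgn(F-t)]$. Since the class \eqref{eq:f} is closed under addition of constants, it follows that
\begin{equation}\label{eq:sgn}
\Delta_q(\bY,\bZ)\leq\sup_f\big|\E[\sgn f(\bY)]-\E[\sgn f(\bZ)]\big|\,.
\end{equation}
The Kolmogorov distance is lower semicontinuous under convergence in distribution. Hence all our bounds extend to convergent multilinear series in infinitely many variables.

\subsection{Rademacher functionals and their restrictions.}
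Let $X_1,X_2,\ldots$ be independent and uniformly distributed on $\{-1,+1\}$. For a functional $F$ of this sequence, $F_k^\pm$ arises by setting $X_k=\pm1$, and $D_kF:=(F_k^+-F_k^-)/2$ is the discrete gradient. It satisfies $\E[X_kF]=\E[D_kF]$.

Let $T$ be a finite set and let $G=\sum_{J\subseteq T}\widehat G(J)\prod_{k\in J}X_k$ be an element of $L^2(\{-1,+1\}^T)$, whose norm we denote by $\|\cdot\|$. The \emph{mean order} of $G$ is
$$\ell(G):=\frac{\sum_{k\in T}\|D_kG\|^2}{\|G\|^2}=\frac{\sum_J|J|\,\widehat G(J)^2}{\sum_J\widehat G(J)^2}\,.$$
If $G$ has degree at most $q$, that is, if it lies in the sum of the Rademacher chaoses of orders $0,\ldots,q$, then $0\leq\ell(G)\leq q$. For $F=F(X_1,\ldots,X_n)$ and $T\subseteq\{1,\ldots,n\}$ we write $F_T$ for the random element of $L^2(\{-1,+1\}^T)$ which is obtained by freezing the variables outside $T$.

\subsection{Sensitivity of polynomial inequalities.}
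The main theorem of \cite{GL} reads as follows. If $G=G(X_1,\ldots,X_m)$ has degree at most $q$, then
\begin{equation}\label{eq:GL}
\sum_{k=1}^mP\big(\mathbf{1}_{\{G_k^+\geq0\}}\neq\mathbf{1}_{\{G_k^-\geq0\}}\big)\leq8q\sqrt m\,.
\end{equation}
We need the following consequence. The reduction is due to Peres \cite{Per}, see also \cite{DRST}.

\begin{lemma}\label{lem:noise}
Let $G=G(X_1,\ldots,X_n)$ have degree at most $q$, and let $\widetilde G$ arise by resampling each variable independently with probability $\delta\in(0,1]$. Then $P(\mathbf{1}_{\{G\geq0\}}\neq\mathbf{1}_{\{\widetilde G\geq0\}})\leq8q\sqrt\delta$.
\end{lemma}
\begin{proof}
Each sign is flipped with probability $\delta/2$. By the chaotic decomposition, the probability in question does not decrease if $\delta/2$ is raised to $1/m$, where $m:=\lfloor2/\delta\rfloor\geq\max\{2,1/\delta\}$. Assign the variables independently and uniformly to $m$ blocks, and multiply each block by a new random sign. Flipping one of the new signs has the effect of flipping every variable with probability $1/m$. Now apply \eqref{eq:GL} to the new signs and divide by $m$.
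\end{proof}

\subsection{Lines in a Hilbert space.}
The next observation reduces all our test functions to a family with one complex parameter.

\begin{lemma}\label{lem:line}
Let $U(x)=U_0+xV$, $x\in\R$, be a line in a real Hilbert space with $V\neq0$, and let $e$ be a unit vector. Then there are $z,\alpha\in\mathbb{C}$ with $\im z\geq0$ and $|\alpha|\leq1$ such that, for all $x$,
$$\|U(x)\|=\|V\|\,|x-z|\qquad\text{and}\qquad\frac{\langle e,U(x)\rangle}{\|U(x)\|}=\re\big(\alpha\,s(x-z)\big)\,.$$
\end{lemma}
\begin{proof}
Write $U(x)=(x-t)V+V^\perp$ with $V^\perp$ orthogonal to $V$. Take $z=t+i\|V^\perp\|/\|V\|$ and $\alpha=\langle e,V\rangle/\|V\|+i\langle e,V^\perp\rangle/\|V^\perp\|$.
\end{proof}

For $\im z>0$ and real random variables $Y,Z$ we define
$$d_z(Y,Z):=\max_{p=1,2}\big|\E[s(Y-z)^p]-\E[s(Z-z)^p]\big|\,.$$
The functions $g(x)=s(x-z)^p=e^{ip\arg(x-z)}$, $p=1,2$, satisfy
\begin{equation}\label{eq:g}
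\int_\R|g'(x)|\,dx\leq2\pi\,,\qquad|g'(x)|\leq\frac{C}{|x-z|}\,,\qquad|g''(x)|\leq\frac{C}{|x-z|^2}\,.
\end{equation}
We shall compare $d_z$ with the weighted Kolmogorov distance
$$\kappa(Y,Z):=\sup_{t\in\R}\,(1+t^2)|H(t)|+\int_\R|t|\,|H(t)|\,dt\,,\qquad H(t):=P(Y\leq t)-P(Z\leq t)\,.$$

\begin{lemma}\label{lem:kappa}
If $Y$ and $Z$ have the same finite mean, then $d_z(Y,Z)\leq C\kappa(Y,Z)\langle z\rangle^{-2}$.
\end{lemma}
\begin{proof}
We have $\E[g(Y)]-\E[g(Z)]=-\int g'H$, which settles the case $|z|\leq1$ by \eqref{eq:g}. Let $|z|>1$. Since $\int H=0$, we may replace $g'$ by $g'-g'(0)$. For $|t|\leq|z|/2$ we use $|g'(t)-g'(0)|\leq C|t|/|z|^2$. For $|t|>|z|/2$ we use $|g'(0)|\leq C|t|/|z|^2$, and we combine $|H(t)|\leq4\kappa(Y,Z)/|z|^2$ with the first bound in \eqref{eq:g}.
\end{proof}

\section{A general Berry-Esseen bound}\label{sec:general}

For a real random variable $Y$ and $z\in\mathbb{C}$ put
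$$a_Y(z):=\E\Big[\frac{(Y-Y')^2}{|Y-z|^2+|Y'-z|^2}\Big]\in[0,2]\,.$$
This quantity measures the spread of $Y$ as seen from the point $z$. Our first main result is the following.

\begin{theorem}\label{thm:general}
Let $\bY$ and $\bZ$ be random vectors in $\R^n$ with independent coordinates, and let $\varepsilon>0$. Suppose that for all $j$ and all $z$ with $\im z>0$,
\begin{equation}\label{eq:hyp}
\big|\E[s(Y_j-z)]-\E[s(Z_j-z)]\big|\leq\varepsilon\,\min\{a_{Y_j}(z),a_{Z_j}(z)\}\,.
\end{equation}
Then, for all $q\geq1$,
$$\Delta_q(\bY,\bZ)\leq C\,q^3\sqrt\varepsilon\,.$$
\end{theorem}

\begin{remark}\label{rem:real}
Like the conclusion, condition \eqref{eq:hyp} is invariant under affine changes of the single coordinates. It extends to real $z=t$. Indeed, $\re s(x-t-iw)\to\sgn(x-t)$ as $w\downarrow0$, and $a_Y(t+iw)\leq a_Y(t)$. On the real axis it is thus a weighted bound for the difference of the distribution functions. Sufficient conditions which are easy to check are given in Corollaries \ref{cor:kappa} and \ref{cor:tails}.
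\end{remark}

The main ingredient of the proof says that a random restriction of a Rademacher chaos is nearly constant, relative to its own size.

\begin{proposition}\label{prop:restr}
Let $F=F(X_1,\ldots,X_n)$ have degree at most $q$. Let $T$ contain each index with probability $\delta\in(0,1]$, independently of the other indices and of the signs. Then
$$\E[\ell(F_T)]\leq C\,q^3\sqrt\delta\,.$$
\end{proposition}

\begin{remark}
For $F=\sum_ka_kX_k$ one has $\ell(F_T)=v/(v+S^2)$ with $v=\sum_{k\in T}a_k^2$ and $S=\sum_{k\notin T}a_kX_k$. In this case the proposition is a small ball estimate for $S$ at the scale of the omitted coefficients, comparable to the term in \cite[Theorem 4.1]{KRT}. For restriction lemmas with exponential dependence on the degree we refer to \cite{KKL}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:restr}]
Write $\lambda(\delta):=\E[\ell(F_T)]$ and $\beta:=1/(32q^2)$. For $\delta\leq1/2$ we compare $\lambda((1-\beta)\delta)$ with $\lambda(\delta)$. Let $T_0$ be a random set of density $\delta$, let $R$ contain each element of $T_0$ independently with probability $\beta$, and put $T:=T_0\setminus R$. Abbreviate $\ell_0:=\ell(F_{T_0})$ and $\ell_1:=\ell(F_T)$, and let $\ell_1'$ arise from $\ell_1$ by resampling the variables in $R$. Finally, put $r:=\|F_T\|^2/\|F_{T_0}\|^2$.

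Condition on $T_0$ and on the variables outside $T_0$, so that $G:=F_{T_0}$ is fixed. If $G=0$, then $r$, $\ell_0$, $\ell_1$ and $\ell_1'$ all vanish. Otherwise we may assume that $\|G\|=1$. Given $R$, the variable $r$ has mean one and is independent of $\ell_1'$. Moreover, $r\ell_1=\sum_{k\in T}\|D_kF_T\|^2$ has mean $\sum_{k\in T}\|D_kG\|^2$, whose average over $R$ is $(1-\beta)\ell_0$. Removing the conditioning, we find that
\begin{equation}\label{eq:step}
\lambda((1-\beta)\delta)-(1-\beta)\lambda(\delta)=\E[r(\ell_1'-\ell_1)]\leq9\,\E|\ell_1'-\ell_1|+q\,\E[(r-9)_+]\,.
\end{equation}

To bound the first term, condition on $T$. Then $R$ contains each index outside $T$ independently with probability $\beta\delta/(1-(1-\beta)\delta)\leq2\beta\delta$. For $u>0$, the event $\{\ell_1\leq u\}$ is given by
$$u\,\|F_T\|^2-\sum_{k\in T}\|D_kF_T\|^2\geq0\,,$$
which is a polynomial inequality of degree at most $2q$ in the variables outside $T$. Lemma \ref{lem:noise} thus yields
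\begin{equation}\label{eq:first}
\E|\ell_1'-\ell_1|=\int_0^qP\big(\mathbf{1}_{\{\ell_1\leq u\}}\neq\mathbf{1}_{\{\ell_1'\leq u\}}\big)\,du\leq16q^2\sqrt{2\beta\delta}\,.
\end{equation}

For the second term we fix again $G$ with $\|G\|=1$. Split $G=G_0+G_1+G_2$ according to whether a monomial contains no, one, or at least two variables from $R$. We regard these parts as functions of $(X_k)_{k\in R}$ with values in $L^2(\{-1,+1\}^T)$ and write $\|\cdot\|_T$ for the norm of this space. Then $\|G_0\|_T\leq1$, and $G_1=\sum_{k\in R}X_kv_k$ with $\sum_k\|v_k\|_T^2\leq1$ and $\|v_k\|_T\leq\|D_kG\|$. With $B:=\sum_{k\neq l}X_kX_l\langle v_k,v_l\rangle$ we have $\|G_1\|_T^2\leq1+B\leq2+B^2$, and hence
$$r\leq3\big(\|G_0\|_T^2+\|G_1\|_T^2+\|G_2\|_T^2\big)\leq9+3B^2+3\|G_2\|_T^2\,.$$
Averaging over the variables in $R$ and over $R$ gives
\begin{align*}
\E[B^2]&\leq2\beta^2\sum_{k\neq l}\|D_kG\|^2\|D_lG\|^2\leq2\beta^2q\,\ell_0\,,\\
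\E[\|G_2\|_T^2]&\leq\beta^2\sum_J\binom{|J|}{2}\widehat G(J)^2\leq\frac12\beta^2q\,\ell_0\,.
\end{align*}
Without the conditioning we therefore have $\E[(r-9)_+]\leq8\beta^2q\,\lambda(\delta)$. Since $8\beta^2q^2=\beta/4$, this together with \eqref{eq:step} and \eqref{eq:first} shows that
\begin{equation}\label{eq:rec}
\lambda((1-\beta)\delta)\leq\Big(1-\frac{3\beta}{4}\Big)\lambda(\delta)+Cq^2\sqrt{\beta\delta}\,,\qquad\delta\leq\frac12\,.
\end{equation}

Now put $M:=\sup_{0<\delta\leq1}\lambda(\delta)/\sqrt\delta$. This is finite, because $\ell(F_T)\leq|T|$ implies $\lambda(\delta)\leq n\delta$. For $\delta>(1-\beta)/2$ the ratio is at most $2q$. For the remaining values we use \eqref{eq:rec} and the inequality $1-3\beta/4\leq(1-\beta/8)\sqrt{1-\beta}$. We arrive at
$$M\leq\max\big\{2q,\ (1-\beta/8)M+Cq^2\sqrt\beta\big\}\,,$$
so that $M\leq Cq^2/\sqrt\beta\leq Cq^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
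We may assume that $\varepsilon\leq1/4$. For $\theta\in[0,1]$ let $\bW^\theta$ have independent coordinates, the $j$th of which follows the law of $Z_j$ with probability $\theta$ and that of $Y_j$ otherwise. Fix $f$ as in \eqref{eq:f}. By \eqref{eq:sgn}, and since the roles of $\bY$ and $\bZ$ can be exchanged, it suffices to show that
\begin{equation}\label{eq:half}
\big|\E[\sgn f(\bW^{0})]-\E[\sgn f(\bW^{1/2})]\big|\leq Cq^3\sqrt\varepsilon\,.
\end{equation}

For $\theta\leq1/2$ we realize $\bW^\theta$ as follows. Each index is put independently into one of three sets $A$, $T$ and $B$, with probabilities $\theta$, $\varepsilon$ and $1-\theta-\varepsilon$, respectively. With all variables independent, we set
$$W_j:=Z_j\quad\text{for }j\in A\,,\qquad W_j:=\frac{Y_j+Y_j'}{2}+X_j\,\frac{Y_j-Y_j'}{2}\quad\text{for }j\in T\cup B\,.$$
Let $U$ be $f(\bW^\theta)$, regarded as a function of $(X_j)_{j\in T}$ with everything else frozen. Given $A$ and all $Y_j,Y_j',Z_j$, the variable $f(\bW^\theta)$ is a Rademacher functional of degree at most $q$, and $U$ is its restriction to a random set of density $\varepsilon/(1-\theta)\leq2\varepsilon$. By Proposition \ref{prop:restr},
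\begin{equation}\label{eq:ell}
\E_\theta[\ell(U)]\leq Cq^3\sqrt\varepsilon\,,\qquad0\leq\theta\leq1/2\,.
\end{equation}

Our substitute for the sign is $\psi:=\langle1,U\rangle/\|U\|$. We claim that
\begin{equation}\label{eq:psi}
|\langle1,\sgn U\rangle-\psi|\leq5\,\ell(U)\,.
\end{equation}
This is clear if $U=0$, so let $\|U\|=1$. Then $U$ has mean $\psi$ and variance $1-\psi^2\leq\ell(U)$. If $\psi^2<1/2$, then $\ell(U)>1/2$ and \eqref{eq:psi} is trivial. Otherwise, Chebyshev's inequality shows that $\sgn U\neq\sgn\psi$ with probability at most $2\ell(U)$, while $|\sgn\psi-\psi|\leq1-\psi^2\leq\ell(U)$. This proves \eqref{eq:psi}.

The expectation $\E_\theta[\psi]$ is a polynomial in $\theta$, with derivative
$$\frac{d}{d\theta}\E_\theta[\psi]=\sum_{j=1}^n\big(\E_\theta[\psi\,|\,j\in A]-\E_\theta[\psi\,|\,j\in B]\big)\,.$$
Fix $j$ and condition on the types and the frozen variables of all other indices. By multilinearity, inserting $x$ as the $j$th argument of $f$ produces a line $U_0+xV$ in $L^2(\{-1,+1\}^{T\setminus\{j\}})$. If $V=0$, there is no contribution to the $j$th term. Otherwise let $z$ be as in Lemma \ref{lem:line}, applied with $e=1$. By that lemma, \eqref{eq:hyp} and Remark \ref{rem:real}, the contribution is at most $\varepsilon\,a_{Y_j}(z)$ in absolute value. On the other hand, if $j\in T$, then
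$$\|D_jU\|^2=\frac{\|V\|^2}{4}(Y_j-Y_j')^2\qquad\text{and}\qquad\|U\|^2=\frac{\|V\|^2}{2}\big(|Y_j-z|^2+|Y_j'-z|^2\big)\,.$$
So $a_{Y_j}(z)$ is exactly twice the conditional mean of $\|D_jU\|^2/\|U\|^2$ in the case $j\in T$. Since $P(j\in T)=\varepsilon$, we conclude that
$$\Big|\frac{d}{d\theta}\E_\theta[\psi]\Big|\leq2\sum_{j=1}^nP(j\in T)\,\E_\theta\Big[\frac{\|D_jU\|^2}{\|U\|^2}\,\Big|\,j\in T\Big]=2\,\E_\theta[\ell(U)]\,.$$
As $\E[\sgn f(\bW^\theta)]=\E_\theta[\langle1,\sgn U\rangle]$, the bound \eqref{eq:half} follows from this, \eqref{eq:ell} and \eqref{eq:psi}.
\end{proof}

\begin{remark}
Inequality \eqref{eq:GL} enters only through \eqref{eq:first}. If Kane's earlier noise sensitivity bound \cite{KanGL} is used there, the same proof gives $\Delta_q\leq C_{q,\gamma}\,\varepsilon^\gamma$ for every $\gamma<1/2$. The next section does not use \eqref{eq:GL}.
\end{remark}

\section{Optimal bounds for the Gaussian chaos}\label{sec:gauss}

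If one of the two vectors is Gaussian, the dependence on the degree becomes linear. For sums of symmetric random variables the rate is, in addition, that of the classical Berry-Esseen theorem.

\begin{theorem}\label{thm:gauss}
Let $\bZ$ have independent centred coordinates with variance one, and let $q\geq1$.
\begin{itemize}
\item[(i)] One has $\Delta_q(\bZ,\bN)\leq Cq\max_j\kappa(Z_j,N)^{1/2}$.
\item[(ii)] If $Z_j=\sum_k\xi_{jk}$ with independent symmetric random variables $\xi_{jk}$, then
$$\Delta_q(\bZ,\bN)\leq C\,q\,\max_{j}\Big(\sum_k\E[\xi_{jk}^4]\Big)^{1/2}\,.$$
\end{itemize}
\end{theorem}

\begin{remark}
For sums of $m$ i.i.d.\ symmetric terms with finite fourth moment, (ii) gives the order $q\,m^{-1/2}$. Without symmetry, the non-uniform Berry-Esseen inequality \cite[Chapter 8]{CGS} shows that $\kappa(Z_j,N)\leq C\sum_k\E|\xi_{jk}|^3$, and (i) gives the order $q\,m^{-1/4}$. We do not know whether $q\,m^{-1/2}$ remains valid for skewed summands.
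\end{remark}

\subsection{A comparison principle}

Let $f$ be a non-zero polynomial of degree at most $q$, let $\nabla^kf$ be the tensor of its partial derivatives of order $k$, and let $\delta>0$. Using Euclidean norms, put
$$U:=\big(\delta^{k/2}\nabla^kf\big)_{k=0}^q\,,\qquad\psi:=\frac{f}{\|U\|}\,,\qquad\chi:=1-\psi^2\,.$$
The vector $U$ vanishes nowhere, because one of its entries is a non-zero constant. Differentiation shifts the entries of $U$, and therefore
\begin{equation}\label{eq:chi}
\chi=\delta\sum_{j=1}^n\frac{\|\partial_jU\|^2}{\|U\|^2}\,.
\end{equation}
The vector $U$, identity \eqref{eq:chi} and the argument for the next lemma can be found in \cite{Near}. They sharpen estimates from \cite{KanGL,KelMek}. We include a proof for completeness.

\begin{lemma}\label{lem:smallball}
One has $\E[\chi(\bN)]\leq Cq\sqrt\delta$.
\end{lemma}
\begin{proof}
Let $p\not\equiv0$ be a real trigonometric polynomial of degree at most $q$, and let $\lambda>0$. Reflecting zeros in the unit circle, we can write $|p(\theta)|$ as a constant times $\prod_{l=1}^k|e^{i\theta}-\zeta_l|$, with $k\leq2q$ and $|\zeta_l|\geq1$. Then $p'(\theta)/p(\theta)=\im Q(e^{i\theta})$, where $Q(\zeta):=\sum_l(1-\zeta/\zeta_l)^{-1}$ has non-negative real part in the unit disc. The bounded harmonic function $\re(Q/(Q+\lambda))$ is non-negative, is at least $1/2$ where $|Q|\geq\lambda$, and equals $k/(k+\lambda)$ at the origin. Hence $|p'|>\lambda|p|$ holds on at most a fraction $4q/\lambda$ of the circle.

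We apply this to $p(\theta)=\langle\Gamma,U(\bN\cos\theta+\bN'\sin\theta)\rangle$, where $\Gamma$ is a further independent standard Gaussian vector. By rotation invariance, $P(|p'(0)|>\lambda|p(0)|)\leq4q/\lambda$. Given $\bN$, the variable $p'(0)$ is a Gaussian bilinear form with variance $\sigma^2:=\sum_j\|\partial_jU(\bN)\|^2$ and fourth moment at most $9\sigma^4$. By the inequalities of Paley-Zygmund and Chebyshev, the events $|p'(0)|\geq\sigma/2$ and $|p(0)|\leq6\|U(\bN)\|$ occur together with conditional probability at least $1/16-1/36$. It follows that $P(\sigma>\lambda\|U(\bN)\|)\leq Cq/\lambda$ for all $\lambda>0$. In view of \eqref{eq:chi} this says that $P(\chi(\bN)>u)\leq Cq\sqrt{\delta/u}$, and it remains to integrate over $u\in(0,1)$.
\end{proof}

For $\im z>0$ put $h_Y(z):=\E[|Y-z|^{-2}]$. If $Y$ is centred, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
h_Y(z)\geq(\E[Y^2]+|z|^2)^{-1}\,.
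\end{equation}

\begin{proposition}\label{prop:comp}
Let $\bZ$ have independent coordinates and let $\delta>0$. Suppose that
$$d_z(Z_j,N)\leq\delta\,\min\{h_{Z_j}(z),h_N(z)\}$$
for all $j$ and all $z$ with $\im z\geq\sqrt\delta$. Then $\Delta_q(\bZ,\bN)\leq Cq\sqrt\delta$.
\end{proposition}
\begin{proof}
Let $f\neq0$ be as in \eqref{eq:f}. For $\theta\in[0,1]$ let $\bW^\theta$ have independent coordinates $W_j$, equal to $Z_j$ with probability $\theta$ and to $N_j$ otherwise. For $\varphi\in\{\psi,\chi\}$, the derivative of $\E[\varphi(\bW^\theta)]$ in $\theta$ is the sum over $j$ of the change in expectation when the $j$th argument is switched from $N_j$ to $Z_j$.

Fix $j$ and condition on the other coordinates. All entries of $U$ are multilinear, so $U=U_0+x_jV$ with $V=\partial_jU$. If $V=0$, nothing changes. Otherwise Lemma \ref{lem:line} gives $\psi=\re(\alpha\,s(x_j-z))$ and $\|V\|^2/\|U\|^2=|x_j-z|^{-2}$. By \eqref{eq:chi}, the last ratio is at most $1/\delta$ for every $x_j$, which means that $\im z\geq\sqrt\delta$. Since $2\psi^2=|\alpha|^2+\re(\alpha^2s(x_j-z)^2)$, the change in the conditional mean of $\varphi$ is in both cases at most
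$$d_z(Z_j,N)\leq\delta\,h_{W_j}(z)=\delta\,\E\big[\|\partial_jU\|^2/\|U\|^2\,\big|\,W_l,\ l\neq j\big]\,.$$
Summing over $j$ and using \eqref{eq:chi} once more, we obtain
$$\Big|\frac{d}{d\theta}\E[\varphi(\bW^\theta)]\Big|\leq\E[\chi(\bW^\theta)]\,,\qquad\varphi\in\{\psi,\chi\}\,.$$
For $\varphi=\chi$, Gronwall's inequality and Lemma \ref{lem:smallball} show that $\E[\chi(\bW^\theta)]\leq Cq\sqrt\delta$ for all $\theta$. For $\varphi=\psi$ we then get $|\E[\psi(\bZ)]-\E[\psi(\bN)]|\leq Cq\sqrt\delta$. As $|\sgn f-\psi|\leq\chi$, the assertion follows from \eqref{eq:sgn}.
\end{proof}

\subsection{The first Rademacher chaos}

A normalized sum of $m$ signs is at Kolmogorov distance of order $m^{-1/2}$ from $N$. The next lemma shows that, in the sense of Proposition \ref{prop:comp}, it is at distance of order $1/m$.

\begin{lemma}\label{lem:rad}
Let $S=\sum_ka_kX_k$ with $v:=\sum_ka_k^2\in(0,\infty)$ and $\tau:=\sum_ka_k^4$, and put $N_v:=\sqrt v\,N$. Then, for $z=t+iw$ with $w>0$,
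$$d_z(S,N_v)\leq\frac{4\tau}{v}\,h_S(z)\qquad\text{and}\qquad|h_S(z)-h_{N_v}(z)|\leq\frac{2\tau}{vw^2}\,h_S(z)\,.$$
\end{lemma}
\begin{proof}
By scaling we may take $v=1$. Put $R:=(S-z)^{-1}$ and $m_S(z):=\E[R]$. Then $D_kR=-a_kR_k^+R_k^-$, and
$$1+z\,m_S(z)=\E[SR]=-\sum_ka_k^2\,\E[R_k^+R_k^-]\,,\qquad m_S'(z)=\sum_ka_k^2\,\E\Big[\frac{(R_k^+)^2+(R_k^-)^2}{2}\Big]\,.$$
Adding these identities leads to
$$m_S'(z)+z\,m_S(z)+1=2\sum_ka_k^2\,\E[(D_kR)^2]=2\sum_ka_k^4\,\E[(R_k^+R_k^-)^2]\,,$$
and the modulus of the right hand side is at most $2\tau\,\E[|S-z|^{-4}]$. For $N$ in place of $S$, the left hand side vanishes by Gaussian integration by parts. Thus $\rho:=m_S-m_N$ satisfies $|(e^{z^2/2}\rho(z))'|\leq2\tau\,|e^{z^2/2}|\,\E[|S-z|^{-4}]$. Along the ray $z+i\lambda$, $\lambda\geq0$, the modulus of the exponential decreases to zero, and $|S-z-i\lambda|^2\geq|S-z|^2+\lambda^2$. Integration along this ray gives
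\begin{equation}\label{eq:rho}
|\rho(z)|\leq2\tau\,\E\int_0^\infty\frac{d\lambda}{(|S-z|^2+\lambda^2)^2}\leq2\tau\,\E[|S-z|^{-3}]\leq\frac{2\tau}{w}\,h_S(z)\,.
\end{equation}
Since $\im\rho(z)=w(h_S(z)-h_N(z))$, this proves the second assertion. It also proves the first one for $p=2$, because $s(x-z)^2=1-2iw/(x-\bar z)$. For $p=1$ put $z_\lambda:=t+i\sqrt{w^2+\lambda^2}$, so that $|x-z_\lambda|^2=|x-z|^2+\lambda^2$ and
$$s(x-z)=\frac2\pi\int_0^\infty\frac{x-z}{|x-z_\lambda|^2}\,d\lambda=\frac2\pi\int_0^\infty\Big(\re\frac1{x-z_\lambda}-\frac{iw}{\im z_\lambda}\im\frac1{x-z_\lambda}\Big)\,d\lambda\,.$$
By \eqref{eq:rho}, the two expectations differ by at most
\[\int_0^\infty|\rho(z_\lambda)|\,d\lambda\leq2\tau\,\E\int_0^\infty\frac{d\lambda}{(|S-z|^2+\lambda^2)^{3/2}}=2\tau\,h_S(z)\,.\qedhere\]
\end{proof}

\subsection{Symmetric summands}

Given the moduli of its terms, a sum of symmetric random variables belongs to the first Rademacher chaos, but its variance is random. We prepare the proof of Theorem \ref{thm:gauss} with three estimates which take care of this.

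\begin{lemma}\label{lem:var}
Let $w=\im z>0$ and $g(x)=s(x-z)^p$ with $p\in\{1,2\}$, and put $G(v):=\E[g(N_v)]$.
\begin{itemize}
\item[(i)] If $Y$ and $Z$ are centred, then $d_z(Y,Z)\leq C(1+\E[Y^2]+\E[Z^2])\langle z\rangle^{-2}$.
\item[(ii)] For all $v\geq0$ one has $|G(v)-G(1)-(v-1)G'(1)|\leq C(v-1)^2\langle z\rangle^{-2}$.
\item[(iii)] If $|v-1|\leq\min\{w,1/2\}$, then $h_{N_v}(z)\asymp h_N(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
There is an affine function $l$ with $|g(x)-l(x)|\leq C(1+x^2)\langle z\rangle^{-2}$ for all $x$. For $|z|\leq1$ take $l=0$. For $|z|>1$ take $l(x)=g(0)+xg'(0)$ and use \eqref{eq:g}, separately for $|x|\leq|z|/2$ and $|x|>|z|/2$. This proves (i). Replacing $g$ by $g-l$ and differentiating the density of $N_v$, we also see that $|G'|+|G''|\leq C\langle z\rangle^{-2}$ on $[1/2,3/2]$. This gives (ii) on that interval. For the other values of $v$, (ii) follows from (i) and the bound on $G'(1)$.

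For (iii), note that on $[1/2,3/2]$,
$$\Big|\frac{\partial}{\partial v}h_{N_v}(z)\Big|\leq C\int_\R\frac{e^{-x^2/4}}{|x-z|^2}\,dx\leq C\Big(1+\frac1w\Big)\langle z\rangle^{-2}\,.$$
Here we have used $\int|x-z|^{-2}dx=\pi/w$ and, if $|z|>1$, have split the integral at $|x|=|z|/2$. Hence $|h_{N_v}(z)-h_N(z)|\leq C\langle z\rangle^{-2}$, and by \eqref{eq:jensen} this is at most $C\min\{h_{N_v}(z),h_N(z)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Part (i) follows from Lemma \ref{lem:kappa}, \eqref{eq:jensen} and Proposition \ref{prop:comp}.

For part (ii) put $\varepsilon:=\max_j\sum_k\E[\xi_{jk}^4]$. We may assume that $\varepsilon\leq1/64$. Fix $j$ and condition on $a_k:=|\xi_{jk}|$, $k\geq1$. Then $Z_j$ has the law of $S=\sum_ka_kX_k$. With $v$ and $\tau$ as in Lemma \ref{lem:rad}, let $\eta^2:=\tau+(v-1)^2$. Note that $\E[v]=1$ and $\E[\eta^2]\leq2\varepsilon$. We claim that for all fixed $(a_k)$ and all $z=t+iw$ with $w>0$,
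\begin{equation}\label{eq:claim}
d_z(S,N_v)\leq C\eta^2\,h_N(z)\,.
\end{equation}

If $\eta>1/4$, then $1+v\leq C\eta^2$, and \eqref{eq:claim} follows from Lemma \ref{lem:var} (i) and \eqref{eq:jensen}. Let $\eta\leq1/4$, so that $v\in[3/4,5/4]$. If $w\geq3\eta$, then $2\tau/(vw^2)\leq1/2$. Thus Lemma \ref{lem:rad} and Lemma \ref{lem:var} (iii) show that
\begin{equation}\label{eq:hh}
h_S(z)\asymp h_{N_v}(z)\asymp h_N(z)\qquad\text{if }\eta\leq1/4\text{ and }w\geq3\eta\,,
\end{equation}
and \eqref{eq:claim} follows from the first bound in Lemma \ref{lem:rad}.

If $w<3\eta$, we pass to the point $z':=t+3i\eta$. For $p=1,2$ and all real $x$,
$$\Big|s(x-z)^p-\re\big(s(x-z')^p\big)-\frac{iw}{3\eta}\im\big(s(x-z')^p\big)\Big|\leq\frac{C\eta^2}{|x-z'|^2}\,.$$
For $|x-t|\leq3\eta$ this holds because the left hand side is bounded. For $u=x-t$ with $|u|>3\eta$ it follows from $s(u-iy)^p=(\sgn u)^p(1-ipy/u)+O(y^2/u^2)$, applied with $y=w$ and $y=3\eta$. Using \eqref{eq:claim} and \eqref{eq:hh} at the point $z'$, we get
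$$d_z(S,N_v)\leq d_{z'}(S,N_v)+C\eta^2\big(h_S(z')+h_{N_v}(z')\big)\leq C\eta^2h_N(z')\leq C\eta^2h_N(z)\,.$$
This proves \eqref{eq:claim}.

We now average over $(a_k)$. The linear term in Lemma \ref{lem:var} (ii) has mean zero, so that this lemma, \eqref{eq:claim} and \eqref{eq:jensen} give
$$d_z(Z_j,N)\leq C\varepsilon\,h_N(z)\,.$$
With probability at least $1/2$ we have $\eta\leq2\sqrt\varepsilon\leq1/4$. Hence \eqref{eq:hh} shows that $h_{Z_j}(z)\geq c\,h_N(z)$ whenever $w\geq6\sqrt\varepsilon$. Proposition \ref{prop:comp} thus applies with $\delta=C\varepsilon$, which completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Discrete multiple stochastic integrals}

Let $f:\N^q\to\R$ be a square-summable symmetric kernel which vanishes on diagonals. As in \cite{KRT}, put $J_q(f):=\sum f(i_1,\ldots,i_q)X_{i_1}\cdots X_{i_q}$. Let $I_q(f)$ be the same sum with independent standard Gaussian variables in place of the signs, that is, the multiple Wiener integral of the associated step function. Replacing the underlying Brownian motion by a simple random walk with $m$ steps per unit time leads to $J_q(f^{(m)})$, where
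$$f^{(m)}(i_1,\ldots,i_q):=m^{-q/2}f(\lceil i_1/m\rceil,\ldots,\lceil i_q/m\rceil)\,.$$

\begin{corollary}\label{cor:chaos}
For all $q,m\geq1$,
$$\sup_f\,d_K\big(J_q(f^{(m)}),I_q(f)\big)\asymp\min\Big\{1,\frac{q}{\sqrt m}\Big\}\,.$$
\end{corollary}
\begin{proof}
We have $J_q(f^{(m)})=\sum f(j_1,\ldots,j_q)Z_{j_1}\cdots Z_{j_q}$, where the $Z_j$ are independent normalized sums of $m$ signs. The upper bound is Theorem \ref{thm:gauss} (ii). For the lower bound consider the product $(Z_1+Z_2)\cdots(Z_{2q-1}+Z_{2q})$. Each factor vanishes with probability $4^{-m}\binom{2m}{m}\geq1/(2\sqrt m)$, so the product has an atom of mass at least $1-e^{-q/(2\sqrt m)}$. Its Gaussian counterpart has no atoms, and the Kolmogorov distance is at least half of this mass.
\end{proof}

\subsection{A uniform continuity theorem}

For a non-constant random variable $Y$ put $b_Y:=\E[(Y-Y')^2/(1+Y^2+Y'^2)]>0$. If $Y$ is standardized, H\"older's inequality shows that $b_Y\geq c\,(\E|Y|^3)^{-2}$.

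\begin{corollary}\label{cor:kappa}
Let $\bY$ and $\bZ$ have independent coordinates. Suppose that, for all $j$, the variables $Y_j$ and $Z_j$ have the same finite mean and satisfy $b_{Y_j},b_{Z_j}\geq b>0$. Then
$$\Delta_q(\bY,\bZ)\leq C\,b^{-1/2}\,q^3\,\max_j\kappa(Y_j,Z_j)^{1/2}\,.$$
\end{corollary}
\begin{proof}
We have
\begin{equation}\label{eq:den}
|Y-z|^2+|Y'-z|^2\leq2(Y^2+Y'^2)+4|z|^2\,,
\end{equation}
and hence $a_Y(z)\geq b_Y\langle z\rangle^{-2}/4$. Combine this with Lemma \ref{lem:kappa} and Theorem \ref{thm:general}.
\end{proof}

\begin{example}
Let the $Y_j$ be Rademacher variables, and let $Z_j$ be a Rademacher variable with probability $1-\varepsilon$ and standard Gaussian otherwise, where $\varepsilon\leq1/2$. Then $\kappa(Y_j,Z_j)\leq C\varepsilon$, and \eqref{eq:hyp} holds with $C\varepsilon$. Let $k$ be the smallest even integer with $k\geq1/\varepsilon$, and let $f$ be a product of $q$ sums of $k$ variables each, all variables being distinct. One factor vanishes with probability $p\asymp\sqrt\varepsilon$ under $\bY$, and with probability $(1-\varepsilon)^kp\leq p/e$ under $\bZ$. Comparing the atoms at zero, we find that
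$$\Delta_q(\bY,\bZ)\geq c\,q\sqrt\varepsilon\qquad\text{if }q\sqrt\varepsilon\leq1\text{ and }n\geq qk\,.$$
So the exponent $1/2$ in Theorem \ref{thm:general} and Corollary \ref{cor:kappa} is optimal for every $q$. The best power of $q$ lies between $1$ and $3$, and we leave its value open.
\end{example}

For real random variables $Y$ and $Z$ let $\Delta_q^*(Y,Z)$ be the supremum over $n$ of $\Delta_q(\bY,\bZ)$, where $\bY$ and $\bZ$ consist of $n$ independent copies of $Y$ and $Z$, respectively.

\begin{corollary}\label{cor:polya}
Let $Y,Y^{(1)},Y^{(2)},\ldots$ be centred, with $\E[(Y^{(m)})^2]\to\E[Y^2]\in(0,\infty)$, and let $q\geq1$. Then $\Delta_q^*(Y^{(m)},Y)\to0$ if and only if $d_K(Y^{(m)},Y)\to0$.
\end{corollary}
\begin{proof}
Necessity follows by taking $f(x)=x_1$. If $d_K(Y^{(m)},Y)\to0$, then the squares $(Y^{(m)})^2$ are uniformly integrable. The contribution of $\{|t|>M\}$ to both terms of $\kappa(Y^{(m)},Y)$ is therefore small for large $M$, uniformly in $m$, and it follows that $\kappa(Y^{(m)},Y)\to0$. Moreover, $b_{Y^{(m)}}\to b_Y>0$. Now apply Corollary \ref{cor:kappa}.
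\end{proof}

\begin{remark}
Let $Y$ be centred, with finite variance and a continuous distribution function. Let $Y^{(m)}$ follow the centred empirical law of $m$ independent observations of $Y$. By the law of large numbers and the Glivenko-Cantelli theorem, Corollary \ref{cor:polya} shows that $\Delta_q^*(Y^{(m)},Y)\to0$ almost surely. The bootstrap is thus consistent for all multilinear statistics of degree $q$ at once, however large their number of arguments is compared with $m$.
\end{remark}

\subsection{Inputs without moments}

Our last application covers heavy-tailed inputs as well as sparse Rademacher sequences.

\begin{corollary}\label{cor:tails}
Let $\bY$ and $\bZ$ have independent symmetric coordinates such that
$$(1+\varepsilon)^{-1}P(|Y_j|>t)\leq P(|Z_j|>t)\leq(1+\varepsilon)\,P(|Y_j|>t)$$
for all $j$ and all $t>0$. Then $\Delta_q(\bY,\bZ)\leq Cq^3\sqrt\varepsilon$.
\end{corollary}
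\begin{proof}
We drop the index $j$. Let $\im z>0$ and put $g_0(x):=(s(x-z)+s(-x-z))/2$. By \eqref{eq:g} we have $\int_0^x|g_0'|\leq C\min\{1,x^2/|z|^2\}$ for $x\geq0$. By symmetry, the left hand side of \eqref{eq:hyp} equals
$$\Big|\int_0^\infty g_0'(t)\big(P(|Y|>t)-P(|Z|>t)\big)\,dt\Big|\leq\varepsilon\,\E\int_0^{|Y|}|g_0'(t)|\,dt\leq C\varepsilon\,\E\Big[\min\Big\{1,\frac{Y^2}{|z|^2}\Big\}\Big]\,.$$
On the other hand, \eqref{eq:den} and symmetry give
$$a_Y(z)\geq\E\Big[\frac{Y^2+Y'^2}{2(Y^2+Y'^2)+4|z|^2}\Big]\geq\frac16\,\E\Big[\min\Big\{1,\frac{Y^2}{|z|^2}\Big\}\Big]\,.$$
The same estimates hold with $Z$ in place of $Y$, so Theorem \ref{thm:general} applies with $C\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L.H.Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{DRST} I. Diakonikolas, P. Raghavendra, R.A. Servedio and L.-Y. Tan, \emph{Average sensitivity and noise sensitivity of polynomial threshold functions}, SIAM J. Comput. \textbf{43} (2014), 231--253.

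\bibitem{HMP} R. Herry, D. Malicet and G. Poly, \emph{Limit distributions for polynomials with independent and identically distributed entries}, arXiv:2412.06749.

\bibitem{HAO} K.H. Huang, M. Austern and P. Orbanz, \emph{Gaussian universality for approximately polynomial functions of high-dimensional data}, arXiv:2403.10711.

\bibitem{KKL} V. Kabanets, D.M. Kane and Z. Lu, \emph{A polynomial restriction lemma with applications}, Proceedings of STOC 2017, 615--628.

\bibitem{KanPRG} D.M. Kane, \emph{A small PRG for polynomial threshold functions of Gaussians}, arXiv:1104.1209.

\bibitem{KanStr} D.M. Kane, \emph{A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions}, arXiv:1204.0543.

\bibitem{KanGL} D.M. Kane, \emph{The correct exponent for the Gotsman-Linial conjecture}, Comput. Complexity \textbf{23} (2014), 151--175.

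\bibitem{KelMek} Z. Kelley and R. Meka, \emph{Random restrictions and PRGs for PTFs in Gaussian space}, arXiv:2103.14134.

\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale, \emph{Berry-Esseen bounds and multivariate limit theorems for functionals of Rademacher sequences}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 763--803.

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz, \emph{Noise stability of functions with low influences: invariance and optimality}, Ann. of Math. \textbf{171} (2010), 295--341.

\bibitem{Near} \emph{Near-optimal independence for fooling Gaussian PTFs}, preprint, arXiv:2612.47788.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, \emph{Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos}, Ann. Probab. \textbf{38} (2010), 1947--1985.

\bibitem{OST} R. O'Donnell, R.A. Servedio, L.-Y. Tan and D.M. Kane, \emph{Fooling Gaussian PTFs via local hyperconcentration}, arXiv:2103.07809.

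\bibitem{GL} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Per} Y. Peres, \emph{Noise stability of weighted majority}, arXiv:math/0412377.

\bibitem{Rot} V.I. Rotar', \emph{Limit theorems for polylinear forms}, J. Multivariate Anal. \textbf{9} (1979), 511--530.

\bibitem{Zhi} M. Zhilova, \emph{Sharp Berry-Esseen inequalities over ellipsoids}, arXiv:2612.00195.

\end{thebibliography}

\end{document}
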